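\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb E}\def\R{\mathbb R}\def\dbH{\mathbb H}\def\dbL{\mathbb L}
\def\bS{\mathbf S}\def\bQ{\mathbf Q}\def\1{\mathbf 1}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
\def\e{\varepsilon}\def\z{\zeta}\def\pa{\partial}\def\sd{\mathsf d}
\def\la{\langle}\def\ra{\rangle}
\def\step#1{\smallskip\noindent\emph{Step #1:}\ }

\title{\bf Classical solutions of the obstacle equation\\ for mean field optimal stopping}
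\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the value function of the mean field optimal stopping problem is a classical solution of the obstacle equation of Talbi, Touzi and Zhang on an open and dense subset of the space of times and measures. The drift and the rewards may depend on the law of the stopped process, and no concavity is assumed. The noise is additive, and the marginal reward for waiting is assumed to increase strictly in one direction. From each point of this set the optimal stopping rule is unique, is a hitting time in closed loop form, and keeps the flow of laws in the set. For absolutely continuous initial laws in this set, the $N$-particle values converge at rate $1/N$. The main new tool is a Carleman estimate for the difference of two solutions of the parabolic obstacle problem. Examples show that singular points do occur, and that they can be locally dense if the monotonicity is not strict.
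\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 35R35, 35Q89

\medskip
\noindent{\bf Keywords.} Mean field optimal stopping, classical solutions, free boundary, Carleman estimate, rate of convergence.

\section{Introduction}

This paper is concerned with the smoothness of the value function in the optimal stopping of McKean--Vlasov dynamics. The model is that of Talbi, Touzi \& Zhang \cite{TTZ1}, with additive noise. A stopping time $\tau$ acts on the state through
\begin{equation}\label{intro1}
X_t=X_0+\int_0^{t\wedge\tau}b(s,X_s,\cL_{X_s})\,ds+W_{t\wedge\tau},
\end{equation}
where $\cL_{X_s}$ is the law of the stopped process, and one maximizes
\begin{equation}\label{intro2}
\E\Big[\int_0^\tau f(s,X_s,\cL_{X_s})\,ds\Big]+g(\cL_{X_\tau}).
\end{equation}
The value $V(t,m)$ depends on the joint law $m$ of the position $x$ and of the indicator of survival $i\in\{0,1\}$. Under the hypothesis that $V$ is smooth, it is shown in \cite{TTZ1} that $V$ solves an obstacle equation on the Wasserstein space. Optimal rules are then read off the function $D_IV$, the marginal value of a surviving particle over a stopped one. Two questions are left open in \cite[Section 4.3]{TTZ1}. Is $V$ smooth, outside of a few explicit cases? Does the closed loop equation which should describe the optimal rule have a solution?

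Subsequent work has avoided these questions. Viscosity solutions were developed by Talbi, Touzi \& Zhang \cite{TTZ2}, Cosso \& Perelli \cite{CP}, and Cardaliaguet, Jackson \& Souganidis \cite{CJS}. The last paper also proves that the value of a related problem, with control and removal of particles, is Lipschitz in the measure. Convergence of the finite population problem was established, without a rate, in \cite{TTZ3,CJS}, by He \cite{He}, and by Bayraktar, Ekren \& He \cite{BEH}. We know of no general differentiability result for the nonlinear problem.

We answer both questions for smooth data under one structural hypothesis: the marginal reward for waiting is strictly increasing in one direction of space (Assumption \ref{A2}). In Theorems \ref{main} and \ref{rate} we find an \emph{open and dense} set $\cO$ of initial conditions with the following properties.
\begin{itemize}
\item On $\cO$, $V$ is $C^1$, its linear derivative is Lipschitz in $m$ and $C^{1,1}$ in $x$, and the obstacle equation holds pointwise.
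\item From any point of $\cO$ the optimal rule is unique, its flow of laws $m^*_s$ stays in $\cO$, and it stops when $D_IV(s,m^*_s,X_s)$ first vanishes.
\item The $N$-particle value is within $C/N$ of $V$ at empirical measures approaching any point of $\cO$ which does not charge the free boundary.
\end{itemize}
There is no concavity assumption, and Section \ref{S-ex} gives classes of data in which the interaction is arbitrarily strong. The result is sharp in three ways. The second derivative in $x$ always jumps, so under our assumptions $V$ is never in the class $C^{1,2}_2$ of \cite{TTZ1}. The set $\cO$ need not be the whole space. If the monotonicity is not strict, the singular points can be dense in an open set. We do not treat law dependent or degenerate volatility, nor coefficients which depend on the law of the survival indicator.

For mean field control with a strictly convex Hamiltonian, the corresponding theorems are due to Cardaliaguet \& Souganidis \cite{CS}, after Briani \& Cardaliaguet \cite{BC}, and for the rate to Cardaliaguet, Jackson, Mimikos-Stamatopoulos \& Souganidis \cite{CJMS}. We borrow their plan. The set $\cO$ consists of the initial conditions with a unique and stable optimizer, and its density comes from uniqueness in the Cauchy problem for the forward-backward optimality system. In those papers the system is smooth, and this uniqueness is of Lions--Malgrange type \cite{LM}. Here it couples an obstacle problem with a diffusion killed at the free boundary, as in mean field games of stopping \cite{Ber,BDT}. Such a system is not obviously differentiable. Moreover backward uniqueness is false for general obstacle problems, whose solutions may become identically zero.

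We first show that the system is strictly differentiable (Proposition \ref{SD}). The free boundary estimates behind this combine known ideas: an index of Gittins type (see Bank \& El Karoui \cite{BE}), the comparison of derivatives used by De Angelis \& Stabile \cite{DS}, the boundary Harnack method of Athanasopoulos \& Caffarelli \cite{AC}, and Krylov's boundary estimate \cite{Kr83}. We then prove a Carleman estimate for the difference of two solutions of the obstacle problem (Lemma \ref{carleman}). The discontinuous term in the equation for this difference has a sign when it is tested against $-\pa_t+K\pa_{x_1}$. The resulting quantity controls the distance between the two free boundaries, which is what the coupling requires.

Section \ref{S-form} sets up the problem and its adjoint. Section \ref{S-lin} studies the linearized stopping problem, and Section \ref{S-uc} proves unique continuation. The main results are stated and proved in Section \ref{S-main}, and Section \ref{S-ex} contains the examples. Two technical proofs are placed in Appendices \ref{appA} and \ref{appB}.

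\medskip\noindent{\bf Notations.} Let $\bS:=\R^d\times\{0,1\}$, with the distance $|x-x'|+|i-i'|$, and $\bQ:=[0,T)\times\cP_2(\bS)$. Unless otherwise stated, measures converge in the Wasserstein distance $\cW_1$. We write $x=(x_1,\bar x)$, $\pa_1:=\pa_{x_1}$, $\nabla:=\nabla_x$ and $\omega(x):=\exp(-\sqrt{1+|x|^2})$. If $d=1$, the variable $\bar x$ and integration over it are omitted. For paths on $[0,T]$, $\|\cdot\|$ is the uniform norm, and $\|\cdot\|_{BV}$ is the uniform norm plus the total variation. Constants $C$ depend only on the data unless otherwise indicated. Constants $C'$ may also depend on a time $T'<T$.

\section{Formulation of the problem}\label{S-form}

Let $\dbH$ be a separable Hilbert space and $\phi:\R^d\to\dbH$. The coefficients depend on a law $\mu$ through $z=\int\phi\,d\mu$, so that $(b,f):[0,T]\times\R^d\times\dbH\to\R^d\times\R$ and $g:\dbH\to\R$.

\begin{assum}\label{A1}
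The function $b$ is bounded. The derivatives of orders $1$ to $3$ of $b,f,g$ in all their variables, and those of orders $1$ to $5$ of $\phi$, exist and are bounded. The vectors $\phi(x)-\phi(y)$ span a dense subspace of $\dbH$.
\end{assum}

The last condition is a normalization: one may replace $\phi$ by $\phi-\phi(0)$ and shrink $\dbH$. The choice $\phi(x)=x$ gives interaction through the mean. The choice $\phi(x)=\delta_x\in H^{-s}(\R^d)$, $s>5+d/2$, gives general smooth functions of the law.

A \emph{rule} from $(t,m)$ is a quadruple $R=(\xi,\iota,W,\tau)$ on some filtered probability space. Here $W$ is a Brownian motion on $[0,T]$, the pair $(\xi,\iota)$ is $\mathcal F_0$-measurable with law $m$, and $\tau$ is a stopping time in $[t,T]$ with $\tau=t$ on $\{\iota=0\}$. For a continuous path $z:[0,T]\to\dbH$, let $X^z$ solve $dX_s=b(s,X_s,z_s)ds+dW_s$ on $[t,T]$ with $X_t=\xi$. Let $z^R$ be the unique solution of $z_s=\E[\phi(X^z_{s\wedge\tau})]$ on $[t,T]$, extended as a constant to $[0,t]$. Set
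\begin{equation}\label{V}
J(R):=\E\Big[\int_t^\tau f(s,X^{z^R}_s,z^R_s)\,ds\Big]+g(z^R_T),\qquad V(t,m):=\sup_RJ(R).
\end{equation}
This is the value function of \cite{TTZ1}, since the laws of $(X_{s\wedge\tau},\1_{s<\tau})_s$ form the set $\cP(t,m)$ of that paper. In particular, by the dynamic programming principle of \cite{TTZ1}, the tail of an optimal rule is optimal.

We next introduce the adjoint variable $p\in\dbH$. Define
\[
\ell:=b\cdot\nabla\phi+\tfrac12\Delta\phi,\qquad h(s,x,z,p):=f+\la p,\ell\ra,\qquad k(s,x,z,p,q):=\nabla_z[h+q\cdot b].
\]
The function $h$ is the marginal reward for waiting. For a continuous path $\z=(z,p)$ we write $h^\z(s,x):=h(s,x,z_s,p_s)$, and similarly $b^\z$ and $\ell^\z$. Given a rule $R$, let $X:=X^z$, let $\Phi_{r,s}$ be the Jacobian matrix of $X_r\mapsto X_s$, and let $Y_r:=\int_r^\tau\Phi_{r,s}^\top\nabla h^\z(s,X_s)ds$. Define $\cS(R,\z):=(\hat z,\hat p)$ on $[0,T]$ by
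\begin{equation}\label{S}
\begin{aligned}
\hat z_s&:=\E\Big[\phi(\xi)+\int_t^\tau\1_{r\le s}\,\ell^\z(r,X_r)\,dr\Big],\\
\hat p_s&:=\nabla g(z_T)+\E\Big[\int_t^\tau\1_{r\ge s}\,k(r,X_r,z_r,p_r,Y_r)\,dr\Big].
\end{aligned}
\end{equation}
By It\^o's formula, $\hat z=z$ if and only if $z=z^R$. Given $z$, the equation $\hat p=p$ is a linear backward Volterra equation with bounded coefficients. Hence $\cS(R,\cdot)$ has a unique fixed point $\z^R=(z^R,p^R)$. By Gronwall's lemma, $p^R$ is bounded and $\z^R$ is $L$-Lipschitz in time, uniformly in $t$, $m$ and $R$.

\begin{assum}\label{A2}
We have $\pa_1b_j=0$ for $j\ge2$. There is a bounded convex set $\cK\subset\dbH$, containing all the values $p^R_s$, such that $\inf\{\pa_1h(s,x,z,p):s,x,z,\ p\in\cK\}>0$.
\end{assum}

Explicit sufficient conditions are given in Section \ref{S-ex1}. Both assumptions are in force from now on. Let $\cZ_0$ be the set of $L$-Lipschitz paths $\z=(z,p)$ with $p$ valued in $\cK$. Let $\cZ$ be the set of $3L$-Lipschitz paths with $p$ valued in a fixed bounded convex $\e$-neighborhood of $\cK$ on which $\inf\pa_1h>0$. For $\z\in\cZ$ put
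\[
\cU(R,\z):=\E\Big[\la p_0,\phi(\xi)\ra+\int_t^\tau h^\z(s,X^z_s)ds\Big],\qquad \Gamma(\z):=g(z_T)-\la p_0,z_0\ra-\int_0^T\la p_s,dz_s\ra.
\]
For two rules with the same initial time and the same Brownian motion, let $\rho(R,R'):=\E[|\xi-\xi'|+|\tau-\tau'|]$.

\begin{lem}\label{lagr}
Let $\z\in\cZ$.

\noindent{\rm(i)} $\|\z^R-\z\|\le C\|\cS(R,\z)-\z\|$ and $|J(R)-\cU(R,\z)-\Gamma(\z)|\le C\|\cS(R,\z)-\z\|_{BV}^2$.

\noindent{\rm(ii)} With $\rho=\rho(R,R')$, we have $\|\cS(R',\z)-\cS(R,\z)\|_{BV}\le C\rho$ and
\begin{equation}\label{expand}
\big|J(R')-J(R)-\cU(R',\z)+\cU(R,\z)\big|\le C\rho\,\big(\rho+\|\z^R-\z\|\big).
\end{equation}
{\rm(iii)} Let $R_n$ be rules from $(t_n,m_n)\to(t,m)$. Along a subsequence, $R_n$ converges in law to a rule $R$ from $(t,m)$, with $\z^{R_n}\to\z^R$ and $J(R_n)\to J(R)$. In particular optimal rules exist.
\end{lem}

\begin{proof}
(i) The first bound is Gronwall's lemma, applied forward in time to $z$ and then backward in time to $p$. Fix $p$ and let $\Lambda(z):=\cU(R,(z,p))+\Gamma(z,p)$. By \eqref{S}, $\Lambda(z^R)=J(R)$. The second derivative of $\Lambda$ is bounded for the uniform norm. The derivative of $X^z_s$ in a direction $\eta$ is $\int_t^s\Phi_{r,s}\,\pa_zb\,\eta_r\,dr$, so Fubini's theorem and an integration by parts give
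\[
\Lambda'(z)\eta=\la\hat p_T-p_T,\eta_T\ra-\int_0^T\la\eta_s,d(\hat p-p)_s\ra .
\]
Take $\eta=z^R-z$ and use the first bound.

(ii) The time integrands in \eqref{S} are bounded and Lipschitz in $(\xi,\tau)$, and $\phi$ is Lipschitz. This gives the first bound. For $\z=\z^R$, \eqref{expand} then follows from (i) applied to $R$ and $R'$. When $\z^R$ is replaced by $\z$, the quantities $\la p_0,\phi(\xi)\ra$ and $h^\z(s,X^z_s)$ change by functions of $\xi$ with Lipschitz constant $C\|\z^R-\z\|$. The change in the second is also bounded by $C\|\z^R-\z\|$. The general case follows.

(iii) The laws of $R_n$ are tight. The law of a rule is characterized by its marginals in $(\xi,\iota)$ and in $W$, by the closed constraints on $\tau$, and by the identities
\begin{equation}\label{test}
\E[\Psi]=0,\qquad\Psi=\Psi_1(\xi,\iota,W_{\cdot\wedge s},\tau\wedge s)\,\Psi_2(W_{\cdot\vee s}-W_s).
\end{equation}
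Here $\Psi_1,\Psi_2$ are bounded and continuous, $\Psi_2$ is centered under the Wiener measure, and countably many $\Psi$ suffice. These conditions pass to the limit. By Skorokhod's representation $\cS(R_n,\z^R)\to\cS(R,\z^R)$, so $\z^{R_n}\to\z^R$ by (i). The convergence of $J$ follows by uniform integrability.
\end{proof}

We denote by $\cZ^*(t,m)\subset\cZ_0$ the set of the paths $\z^R$ of the optimal rules from $(t,m)$.

\section{The linearized stopping problem}\label{S-lin}

\subsection{The free boundary}

For $\z\in\cZ$ and $X=X^z$ started from $(t,x)$, consider the standard problem
\[
u^\z(t,x):=\sup_\tau\E\Big[\int_t^\tau h^\z(s,X_s)ds\Big],\qquad D^\z:=\{u^\z>0\},\qquad\cL^\z:=\tfrac12\Delta+b^\z\cdot\nabla .
\]
We use the following classical facts \cite{BL,Kr}. The function $u^\z$ is continuous, belongs to $W^{1,2}_{q,loc}$ for all $q<\infty$, is $C^{1,2}$ in $D^\z$, and satisfies
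\begin{equation}\label{VI}
(\pa_t+\cL^\z)u^\z=-h^\z\1_{D^\z}\quad\text{a.e.}
\end{equation}
The exit time $\tau^\z$ from $D^\z$ is optimal in any filtration for which $W$ is a Brownian motion. For bounded measurable $\psi$ let
\[
w^\z[\psi](t,x):=\E\Big[\int_t^{\tau^\z}\psi(s,X_s)ds\Big],\qquad e^\z:=w^\z[1].
\]
We often drop the superscript $\z$. The \emph{hitting rule} $R^\z$ from $(t,m)$ uses $\tau^\z$ on $\{\iota=1\}$. When it is compared with another rule, the two are built on the same $(\xi,\iota,W)$.

\begin{prop}\label{basic}
The following hold uniformly in $\z\in\cZ$.

\noindent{\rm(i)} $D^\z=\{t<T,\ x_1>\beta^\z(t,\bar x)\}$, where $\beta^\z$ is semiconcave in $\bar x$ and Lipschitz in $(\sqrt{T-t},\bar x,\z)$.

\noindent{\rm(ii)} With $\sd:=(x_1-\beta(t,\bar x))^+$,
\[
\frac eC\le\pa_1u\le|\nabla u|\le Ce,\qquad|\pa_tu|\le Ce\Big(\frac{\sd}{T-t}+\frac1{\sqrt{T-t}}\Big),\qquad e\le C\sd\sqrt{T-t}.
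\]
{\rm(iii)} The exit times from $(t,x)$ and $(t,x')$ satisfy $\E|\tau^\z_{t,x}-\tau^{\z'}_{t,x'}|\le C(|x-x'|+\|\z-\z'\|)$. The functions $u^\z$ and $\nabla u^\z$ are Lipschitz in $(x,\z)$, and $\pa_tu^\z$ is continuous in $(t,x,\z)$ for $t<T$.

\noindent{\rm(iv)} For every rule $R$, $\ \cU(R^\z,\z)-\cU(R,\z)\ge\rho(R,R^\z)^2/C$.
\end{prop}

\begin{proof}
(i) Write $s=t+(T-t)r$ and $W_s-W_t=\sqrt{T-t}\,B_r$, where $B$ is a Brownian motion on $[0,1]$. For a stopping time $\theta\le1$ of $B$ with $\E\theta>0$, set
\[
A_\theta(t,x,\z):=\frac1{\E\theta}\,\E\Big[\int_0^\theta h^\z(s,X_s)\,dr\Big],\qquad G:=\sup_\theta A_\theta .
\]
Then $D=\{G>0\}$. The first two derivatives of $X$ in $(x,z)$ are bounded, and Assumption \ref{A2} gives $\pa_{x_1}X_s=\exp(\int_t^s\pa_1b_1)\,(1,0,\dots,0)$. Hence, uniformly in $\theta$, the function $A_\theta$ is Lipschitz in $(x,\z)$, has a bounded Hessian in $x$, and satisfies $\pa_1A_\theta\ge1/C$. Changing $t$ into $t'$ moves $(s,X_s)$ by at most $C|\sqrt{T-t}-\sqrt{T-t'}|\,(1+B^*_r)$, where $B^*$ is the running maximum of $|B|$. By Doob's inequality,
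\[
\E[\theta B^*_\theta]\le(\E\theta^2)^{1/2}(4\,\E\theta)^{1/2}\le2\,\E\theta .
\]
So $A_\theta$ is also uniformly Lipschitz in $\sqrt{T-t}$, and $|A_\theta-h^\z(t,x)|\le C\sqrt{T-t}$. The roots $x_1=\beta_\theta(t,\bar x)$ of $A_\theta=0$ are therefore uniformly Lipschitz, with bounded Hessians in $\bar x$, and $\beta=\inf_\theta\beta_\theta$.

(ii) Let $(t,x)\in D$ and let $\theta$ be optimal there. The function $(t',x')\mapsto(T-t')\,\E\theta\,A_\theta(t',x')$ touches $u$ from below at $(t,x)$, and $(T-t)\E\theta=e(t,x)$. This gives the bounds on $\nabla u$. It also gives $\nabla^2u\ge-C(T-t)$ and $|\pa_tu|\le u/(T-t)+Ce/\sqrt{T-t}$. Since $u\le eG\le Ce\,\sd$, we get the bound on $\pa_tu$.

In $D$ we have $h\ge G-C\sqrt{T-t}\ge-C\sqrt{T-t}$, and $e\le T-t$. So \eqref{VI} and semiconvexity yield $\pa_{11}u\le C(\sd+\sqrt{T-t})$. As $\nabla u=0$ on the free boundary, $e\le C\pa_1u\le C\sd(\sd+\sqrt{T-t})$. This proves the last bound when $\sd\le\sqrt{T-t}$. Otherwise use $e\le T-t$.

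(iii) Let $\e:=|x-x'|+\|\z-\z'\|$. The two trajectories stay within $C\e$ of each other. When one of them exits, the other is within $C\e$ of its own boundary by (i), so its expected remaining time is at most $C\e$ by (ii). Next, $u^\z$ is a supremum of functions which are uniformly Lipschitz in $(x,\z)$. By the touching argument above, $\nabla u^\z(t,x)=\E[Y_t]$ with $\tau=\tau^\z$, which is Lipschitz by the bound just proved. Finally, $\pa_tu$ is continuous in $D$ by the Schauder estimates, and it tends to $0$ at the free boundary by (ii).

(iv) Parts (i)--(iii) hold, with the same constants, when $h$ is replaced by $h+\gamma$, $\gamma\in\R$, and the boundary then moves by at most $C|\gamma|$. So the corresponding hitting rules satisfy $\E|\tau_\gamma-\tau_0|\le C|\gamma|$. Let $\mathrm{gap}(\tau):=\E\int_\tau^{\tau_0}h\ge0$. By the optimality of $\tau_\gamma$ and $\tau_0$,
\[
\gamma\,\E[\tau-\tau_0]-\mathrm{gap}(\tau)=\E\int_{\tau_0}^\tau(h+\gamma)\le\E\int_{\tau_0}^{\tau_\gamma}(h+\gamma)\le C\gamma^2 .
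\]
Hence $\mathrm{gap}(\tau)\ge(\E[\tau-\tau_0])^2/C$. Apply this to $\tau\vee\tau_0$ and $\tau\wedge\tau_0$, whose gaps add up to $\mathrm{gap}(\tau)$.
\end{proof}

The next result is proved in Appendix \ref{appA}.

\begin{prop}\label{bdry}
Let $T'<T$. There is $\alpha\in(0,1)$ such that the following hold for all $\z\in\cZ$.

\noindent{\rm(i)} If $|\psi|\le1$, then $w=w^\z[\psi]$ satisfies $|\nabla w|\le C$. On $\{t\le T'\}$, the gradient $\nabla w$ extends from $D$ to an $\alpha$-H\"older function on $\bar D$ with constant $C'$, and $|w(t,x)-w(t',x)|\le C'|t-t'|^{(1+\alpha)/2}$.

\noindent{\rm(ii)} On $\{t\le T'\}$ we have $\pa_1u\ge(\sd\wedge1)/C'$, and $h\le-1/C'$ outside $D$. At the free boundary, the limit of $\nabla^2u$ from $D$ is $-2h\,\nu\otimes\nu$, where $\nu$ is the unit normal in $x$.

\noindent{\rm(iii)} Let $dX=b^{\z'}ds+dW$, with $\z'\in\cZ$, start at time $t$ from a measure with density at most $\omega^2$. Then $X_s$ has a density at most $C\omega^2$. If $\sigma$ is the exit time from $D^\z$, the law of $(\sigma,\bar X_\sigma)$ on $\{t<\sigma\le T'\}$ has a density at most $C'(s-t)^{-1/2}\omega^2(\beta^\z(s,\bar x),\bar x)$.
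\end{prop}

We shall compare $w=w^\z[\psi]$ and $w'=w^{\z'}[\psi']$ as follows. Let $\sigma$ be the exit time of $X=X^z$ from $D^\z\cap D^{\z'}$. By the It\^o--Krylov formula,
\begin{equation}\label{diff}
(w'-w)(t,x)=\E\Big[\int_t^\sigma\big(\psi'-\psi+(b^{\z'}-b^\z)\cdot\nabla w'\big)(s,X_s)ds+(w'-w)(\sigma,X_\sigma)\Big].
\end{equation}
By Proposition \ref{basic}(ii), if $\psi,\psi'$ are bounded by a constant, then
\begin{equation}\label{diff2}
|w'-w|(\sigma,X_\sigma)\le C\sqrt{T-\sigma}\;|\beta^{\z'}-\beta^\z|(\sigma,\bar X_\sigma).
\end{equation}

\subsection{The optimality system}

Let $R^\z$ be the hitting rule from $(t,m)$, and set
\[
\cT(t,m,\z):=\cS(R^\z,\z),\qquad\cE(t,m,\z):=\z-\cT(t,m,\z),\qquad U^\z(t,x,i):=\la p_0,\phi(x)\ra+i\,u^\z(t,x).
\]
Then $\cU(R^\z,\z)=\int U^\z(t,\cdot)dm$. Let $k^\z(s,x):=k(s,x,z_s,p_s,\nabla u^\z(s,x))$. By the Markov property, $\cT(t,m,\z)=(\hat z,\hat p)$ is given by
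\begin{equation}\label{T}
\begin{aligned}
\hat z_s&=\int\phi\,dm+\int w^\z[\1_{[0,s]}\ell^\z](t,x)\,m(dx,1),\\
\hat p_s&=\nabla g(z_T)+\int w^\z[\1_{[s,T]}k^\z](t,x)\,m(dx,1).
\end{aligned}
\end{equation}
The functions $\ell^\z$ and $k^\z$ are bounded and Lipschitz in $\z$. For $t,t'\le T'$,
\begin{equation}\label{Tlip}
\|\cT(t',m',\z)-\cT(t,m,\z)\|_{BV}\le C\cW_1(m,m')+C'|t-t'|^{(1+\alpha)/2}.
\end{equation}
The first term comes from Lemma \ref{lagr}(ii) and Proposition \ref{basic}(iii). The second comes from Proposition \ref{bdry}(i), applied to $\psi=\la(\ell^\z,k^\z),\eta_s\ra$ for all measurable $\eta$ with $|\eta|\le1$.

\begin{prop}\label{opt}
{\rm(i)} Every rule $R$ from $(t,m)$ satisfies, with $\z=\z^R$,
\begin{equation}\label{growth}
\rho(R,R^\z)^2+\|\cE(t,m,\z)\|^2\le C\big(V(t,m)-J(R)\big).
\end{equation}
In particular the optimal rules are the hitting rules $R^\z$ with $\z\in\cZ^*(t,m)$, and $\cE(t,m,\z)=0$ for these $\z$.

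\noindent{\rm(ii)} For $\z\in\cZ^*(t,m)$ and $t,t'\le T'$,
\begin{equation}\label{subgrad}
V(t',m')-V(t,m)\ge\int U^\z(t',\cdot)dm'-\int U^\z(t,\cdot)dm-C\cW_1(m,m')^2-C'|t-t'|^{1+\alpha}.
\end{equation}
{\rm(iii)} $V$ is continuous. If $\cZ^*(t,m)=\{\z\}$, then $\cZ^*(t',m')\to\{\z\}$ as $(t',m')\to(t,m)$, and $V$ is differentiable at $(t,m)$, with remainder $o(|t'-t|+\cW_1(m',m))$ and
\begin{equation}\label{grad}
\delta_mV(t,m,x,i)=U^\z(t,x,i),\qquad\pa_tV(t,m)=\int\pa_tu^\z(t,x)\,m(dx,1).
\end{equation}
\end{prop}

\begin{proof}
(i) Let $\rho:=\rho(R,R^\z)$. Using an independent coin, follow $R^\z$ with probability $\theta$ and $R$ otherwise. By \eqref{expand} and Proposition \ref{basic}(iv), $V(t,m)-J(R)\ge\theta\rho^2/C-C\theta^2\rho^2$. Choose $\theta$ small. Also $\|\cE(t,m,\z)\|=\|\cS(R,\z)-\cS(R^\z,\z)\|\le C\rho$.

(ii) We have $V(t,m)=\int U^\z(t,\cdot)dm+\Gamma(\z)$. Apply Lemma \ref{lagr}(i) to the hitting rule $R^\z$ from $(t',m')$, and use \eqref{Tlip}.

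(iii) By (ii), $V$ is lower semicontinuous on $\bQ$. By Lemma \ref{lagr}(iii) it is then continuous, also at $t=T$, and limits of optimal rules are optimal. Now use \eqref{subgrad} twice, once with $\z$ and once, with the two points exchanged, with $\z'\in\cZ^*(t',m')$. The function $U^{\z'}-U^\z$ is Lipschitz on $\bS$ with constant $C\|\z'-\z\|$. The function $\pa_tu^\z$ is jointly continuous with linear growth in $x$. This gives \eqref{grad}.
\end{proof}

The following form of strict differentiability is proved in Appendix \ref{appB}. It allows us to move an instability from nearby points to the base point. We say that $m$ \emph{charges the free boundary} of $\z$ at time $t$ if $m(\{x_1=\beta^\z(t,\bar x)\}\times\{1\})>0$.

\begin{prop}\label{SD}
Let $(t_n,m_n)\to(t,m)\in\bQ$, and let $\z_n\ne\z_n'$ in $\cZ_0$ both converge to $\z\in\cZ_0$. Assume that $m$ does not charge the free boundary of $\z$ at time $t$. Put $\e_n:=\|\z_n'-\z_n\|$ and $\z_n^\theta:=\z+\theta(\z_n'-\z_n)$, which lies in $\cZ$ for large $n$.

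\noindent{\rm(i)} For each $\theta\in[0,1]$,
\[
\cE(t,m,\z_n^\theta)-\cE(t,m,\z)=\theta\big[\cE(t_n,m_n,\z_n')-\cE(t_n,m_n,\z_n)\big]+o(\e_n).
\]
{\rm(ii)} The sequence $\e_n^{-1}\omega\,(u^{\z_n^1}-u^\z)(t,\cdot)$ is relatively compact in $H^1(\R^d)$.

\noindent{\rm(iii)} If the bracket in {\rm(i)} is $o(\e_n)$, then $\e_n^{-1}(\z_n'-\z_n)(s)$ is relatively compact in $\dbH^2$ for each $s$.
\end{prop}

\section{Unique continuation for the optimality system}\label{S-uc}

In the equation $\cE(t,m,\z)=0$, the unknowns $p$ and $u$ are determined backward from time $T$. We show that a solution is nevertheless determined by its values at the initial time.

For $\z,\z'\in\cZ$, we mark with a prime the objects attached to $\z'$, and we set $v:=u'-u$ and
\[
N(s)^2:=\int_{\R^d}\omega^2\Big(|\nabla v|^2+|\pa_1v|\,\1_{D\triangle D'}\Big)(s,x)\,dx .
\]
In this section, constants may also depend on an upper bound for $\|\z'-\z\|$. By Proposition \ref{basic}, $N\le C\|\z'-\z\|$. On $D\triangle D'$ one of $u,u'$ vanishes, so Proposition \ref{bdry}(ii) gives
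\begin{equation}\label{Nbeta}
\int|\beta'-\beta|^2(s,\bar x)\;\omega^2(\beta(s,\bar x),\bar x)\,d\bar x\le C'N(s)^2,\qquad s\le T'.
\end{equation}

\begin{lem}[Carleman estimate]\label{carleman}
Let $t<T'<T$. There is $\kappa\ge1$, depending on the same quantities as $C'$, such that for all $\varphi\in C^2([t,T'])$ with $\varphi'\le-\kappa$ and $\varphi''\ge\kappa|\varphi'|$,
\[
\int_t^{T'}e^{2\varphi}N^2ds\le C'I,\qquad I:=\int_t^{T'}e^{2\varphi}|\z'_s-\z_s|^2ds+\sum_{s\in\{t,T'\}}e^{2\varphi(s)}|\varphi'(s)|\,\|\omega v(s)\|_{H^1}^2 .
\]
\end{lem}

\begin{proof}
\step1 \emph{the sign of the singular term.} We have $h\le0$ outside $D$ and $h'\le0$ outside $D'$. So \eqref{VI} gives
\[
(\pa_t+\cL^\z)v=q+O(|\z'_s-\z_s|),\qquad q:=|h|\,\1_{D'\setminus D}-|h'|\,\1_{D\setminus D'} .
\]
On $D\triangle D'$ the heights $\sd,\sd'$ are bounded. By Proposition \ref{basic}(ii) there is $K=K(T')$ such that $|\pa_tu|\le(K-1)\pa_1u$ and $|\pa_tu'|\le(K-1)\pa_1u'$ on this set. Let $M:=-\pa_t+K\pa_1$. Almost everywhere on $D'\setminus D$, the function $v$ and its derivatives equal those of $u'$. On $D\setminus D'$ they equal those of $-u$. With Proposition \ref{bdry}(ii) we obtain
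\begin{equation}\label{sign}
q\,v\ge0,\qquad q\,Mv\ge|q|\,|\pa_1v|\ge\frac1{C'}\,|\pa_1v|\,\1_{D\triangle D'}\qquad\text{a.e.}
\end{equation}

\step2 \emph{two multipliers.} The function $y:=e^\varphi\omega v$ belongs to $W^{1,2}_2([t,T']\times\R^d)$ by Proposition \ref{basic}. Since $|\nabla\omega|\le\omega$ and $|\Delta\omega|\le C\omega$,
\begin{equation}\label{conj}
My-\tfrac12\Delta y+\varphi'y+e^\varphi\omega q=r,\qquad|r|\le C'\big(e^\varphi\omega|\z'_s-\z_s|+|y|+|\nabla y|\big).
\end{equation}
Below, integrals are over $[t,T']\times\R^d$. Multiply \eqref{conj} by $My$. Up to terms at the times $t$ and $T'$, which are bounded by $CI$, we have
\[
-\tfrac12\int\Delta y\,My=0,\qquad\int\varphi'y\,My=\tfrac12\int\varphi''y^2 .
\]
Moreover $My=e^\varphi\omega\,[Mv+(K\pa_1\omega/\omega-\varphi')v]$, and the coefficient of $v$ is nonnegative if $\kappa\ge K$. So \eqref{sign} bounds the term containing $q$ from below by $Q/C'$, where $Q:=\int e^{2\varphi}\omega^2|\pa_1v|\1_{D\triangle D'}$. Using $r\,My\le\frac12r^2+\frac12(My)^2$, we get
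\[
\int\varphi''y^2+Q\le C'\int(y^2+|\nabla y|^2)+C'I .
\]
Next multiply \eqref{conj} by $y$. Since $qy\ge0$ and $|\varphi'|\ge1$,
\[
\int|\nabla y|^2\le C'\int|\varphi'|y^2+C'I .
\]
As $\varphi''\ge\kappa|\varphi'|$, for large $\kappa$ the two inequalities give $\int(|\varphi'|y^2+|\nabla y|^2)+Q\le C'I$. Finally $e^\varphi\omega|\nabla v|\le|\nabla y|+|y|$.
\end{proof}

\begin{thm}\label{UC}
Let $(t,m)\in\bQ$, where $m(\cdot,1)$ has a density bounded by a multiple of $\omega^2$. Let $\z,\z_n\in\cZ$ and let $(\e_n)$ be a bounded positive sequence with $\|\z_n-\z\|\le\e_n$. Assume that
\[
\|\cE(t,m,\z_n)-\cE(t,m,\z)\|+|p_n(0)-p(0)|+\|\omega(u^{\z_n}-u^\z)(t,\cdot)\|_{H^1}=o(\e_n).
\]
Then $\|\z_n-\z\|=o(\e_n)$. In particular, two zeros of $\cE(t,m,\cdot)$ in $\cZ$ with the same $p_0$ and the same $u(t,\cdot)$ are equal.
\end{thm}

\begin{proof}
The last claim is the case of a constant sequence. The paths $\cT(t,m,\cdot)$ are constant on $[0,t]$, with first component $\int\phi\,dm$. So $\z_n-\z=o(\e_n)$ on $[0,t]$, and we may assume that $t=0$. Fix $T'<T$. Let $a_n(s):=|\z_n(s)-\z(s)|/\e_n$, and let $\e_nN_n$ be the function $N$ of the pair $(\z,\z_n)$. The functions $a_n$ and $N_n$ are uniformly bounded. Constants may now depend on $m$.

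\step1 \emph{a forward inequality.} We claim that, uniformly in $s\le T$,
\begin{equation}\label{volt}
a_n(s)\le o(1)+C\int_0^sa_n\,dr+C'\int_0^{s\wedge T'}r^{-1/2}N_n(r)\,dr+C\sqrt{T-T'}\,\1_{s>T'} .
\end{equation}
By \eqref{T}, the increment of $\cT(0,m,\z)$ between the times $0$ and $s$ is $\int w^\z[\psi^\z](0,x)\,m(dx,1)$, with $\psi^\z:=\1_{[0,s]}(\ell^\z,-k^\z)$. We estimate the difference of these increments for $\z':=\z_n$ and $\z$ by \eqref{diff}.

The time integrand vanishes after $s$, and it is at most $C(|\z'_r-\z_r|+|\nabla v|)$. By Proposition \ref{bdry}(iii), the integral of $\E|\nabla v(r,X_r)|$ against $m(dx,1)$ is at most $C\e_nN_n(r)$. It is also at most $C\e_n$.

The boundary term vanishes on $\{\sigma\ge s\}$. On $\{\sigma=0\}$ we have $|w'-w|\le C(e+e')\le C|\pa_1v|$, so this event contributes at most $C\|\omega v(0)\|_{H^1}=o(\e_n)$. On $\{\sigma>T'\}$ the term is at most $C\e_n\sqrt{T-T'}$, by \eqref{diff2}. On $\{0<\sigma\le s\wedge T'\}$, the time $\sigma$ is the exit time from $D$ or from $D'$. By \eqref{diff2}, Proposition \ref{bdry}(iii), the Cauchy--Schwarz inequality and \eqref{Nbeta}, this event contributes at most $C'\e_n\int_0^{s\wedge T'}r^{-1/2}N_n\,dr$. This proves \eqref{volt}.

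\step2 \emph{$N_n\to0$ in $L^2(0,T')$.} Consider a subsequence along which $N_n^2$ converges weakly$^*$ in $L^\infty(0,T')$, and call the limit $\bar N^2$. Let $\bar a:=\limsup a_n$ along it. By concavity of the square root, every weak limit of $N_n$ is at most $\bar N$. So \eqref{volt} and Gronwall's lemma give
\begin{equation}\label{volt2}
\bar a(s)\le C'\int_0^sr^{-1/2}\bar N(r)\,dr,\qquad s\le T'.
\end{equation}
For all large $\lambda$ and all $\gamma>0$, the weight $\varphi(s):=\lambda e^{-2\kappa s}-\frac14\log(s+\gamma)$ is admissible in Lemma \ref{carleman}. Divide the estimate by $\e_n^2$ and let $n\to\infty$. The term at time $0$ disappears, and $\|\omega v(T')\|_{H^1}\le C\e_n$. Then let $\gamma\downarrow0$. With $H(s):=\exp(2\lambda e^{-2\kappa s})$ we obtain
\[
\Pi:=\int_0^{T'}s^{-1/2}H\bar N^2ds\le C'\int_0^{T'}s^{-1/2}H\bar a^2ds+C'\lambda H(T').
\]
For $r\le s$ we have $H(s)/H(r)\le e^{-\lambda(s-r)/C'}$. By \eqref{volt2} and the Cauchy--Schwarz inequality,
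\[
H(s)\bar a(s)^2\le C'\,\Pi\int_0^sr^{-1/2}e^{-\lambda(s-r)/C'}dr\le C'\lambda^{-1/2}\,\Pi .
\]
Hence $\Pi\le C'\lambda H(T')$ for large $\lambda$. For each $s<T'$, the ratio $H(s)/(\lambda H(T'))$ tends to infinity with $\lambda$. Therefore $\bar N=0$ a.e.

\step3 Since $N_n$ is bounded, Step 2, \eqref{volt} and Gronwall's lemma give $\limsup_n\sup_sa_n(s)\le C\sqrt{T-T'}$, with $C$ independent of $T'$. Let $T'\uparrow T$.
\end{proof}

\section{The obstacle equation on the Wasserstein space}\label{S-main}

\subsection{The main results}

We recall the equation of \cite{TTZ1}. Write $m'\preceq m$ if $m'$ and $m$ have the same marginal in $x$ and $m'(\cdot,1)\le m(\cdot,1)$. A rule from $m'$ can then be viewed as a rule from $m$, so $V(t,\cdot)$ is nondecreasing for $\preceq$. With $z=\int\phi\,dm$, set
\begin{gather*}
\dbL V(t,m):=\pa_tV(t,m)+\int\big(b(t,x,z)\cdot\nabla+\tfrac12\Delta\big)\delta_mV(t,m,x,1)\,m(dx,1),\\
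F(t,m):=\int f(t,x,z)\,m(dx,1),\qquad D_IV(t,m,x):=\delta_mV(t,m,x,1)-\delta_mV(t,m,x,0),
\end{gather*}
and $C_V(t,m):=\{m'\preceq m:V(t,m')=V(t,m)\}$. The obstacle equation is
\begin{equation}\label{obstacle}
\min_{m'\in C_V(t,m)}\big[-(\dbL V+F)(t,m')\big]=0,\qquad D_IV(t,m,\cdot)\ge0,
\end{equation}
with $V(T,m)=g(\int\phi\,dm)$.

\begin{defn}\label{defO}
A point $(t,m)\in\bQ$ belongs to $\cO$ if $\cZ^*(t,m)$ has a single element $\z=\z(t,m)$ and there is a constant $C_0$ such that
\begin{equation}\label{stable}
\|\z'-\z''\|\le C_0\|\cE(t',m',\z')-\cE(t',m',\z'')\|
\end{equation}
for all $(t',m')$ near $(t,m)$ and all $\z',\z''\in\cZ_0$ near $\z$.
\end{defn}

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the set $\cO$ is open and dense in $\bQ$, both for $\cW_1$ and for $\cW_2$. It contains $[T_0,T)\times\cP_2(\bS)$ for some $T_0<T$. Moreover:

\noindent{\rm(i)} On $\cO$, the derivatives $\pa_tV$, $\delta_mV$ and $\nabla\delta_mV$ exist and are continuous. They are given by \eqref{grad} with $\z=\z(t,m)$. Locally in $(t,m)$, the functions $D_IV$ and $\nabla\delta_mV$ are Lipschitz in $(m,x)$ for $\cW_1$. The Hessian $\nabla^2\delta_mV$ is bounded. It is continuous except on the free boundary $\{x_1=\beta^\z(t,\bar x),\,i=1\}$, where it has two distinct one-sided limits.

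\noindent{\rm(ii)} If $(t,m)\in\cO$, then $V$ is differentiable at $(t,m')$ for every $m'\in C_V(t,m)$, and \eqref{obstacle} holds at $(t,m)$. Either one-sided limit of the Hessian may be used on the free boundary.

\noindent{\rm(iii)} From $(t,m)\in\cO$ the optimal rule is unique. The laws $m^*_s$ of $(X_{s\wedge\tau^*},\1_{s<\tau^*})$ satisfy $(s,m^*_s)\in\cO$ for all $s\in[t,T)$, and
\begin{equation}\label{closed}
\tau^*=\inf\{s\ge t:D_IV(s,m^*_s,X_s)=0\}\wedge T\qquad\text{on }\{\iota=1\}.
\end{equation}
\end{thm}

\begin{rem}
By the jump in (i), the regularity in $x$ cannot be improved, and $V\notin C^{1,2}_2$. Part (iii) gives a solution, on the whole of $[t,T]$, of the closed loop McKean--Vlasov equation proposed in \cite[Section 4.3]{TTZ1}. By Proposition \ref{opt}(i), all optimal rules are non-randomized, even outside $\cO$.
\end{rem}

Now consider $N$ particles starting at time $t$ from $\mathbf y=(x_j,i_j)_{j\le N}\in\bS^N$. They are driven by independent Brownian motions $W^j$. They are stopped at stopping times $\tau^j$ of the joint filtration, with $\tau^j=t$ if $i_j=0$. In \eqref{intro1} and \eqref{intro2}, replace $\cL_{X_s}$ by the empirical measure of the stopped particles and average the running reward over the particles. Let $V^N(t,\mathbf y)$ be the supremum of the expected reward.

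\begin{thm}\label{rate}
Let $(t,m)\in\cO$, and assume that $m$ does not charge the free boundary of $\z(t,m)$ at time $t$. This holds, for instance, if $m(\cdot,1)$ is absolutely continuous. If the empirical measures $m^N$ of $\mathbf y^N\in\bS^N$ converge to $m$ for $\cW_2$, then
\[
V^N(t,\mathbf y^N)-V(t,m^N)=O(1/N).
\]
\end{thm}

\subsection{Proof of Theorem \ref{main}}

We first show that a failure of \eqref{stable} produces rules which are optimal to second order.

\begin{lem}\label{flat}
Let $(t,m)\in\bQ\setminus\cO$ and $\cZ^*(t,m)=\{\z\}$. Assume that $m$ does not charge the free boundary of $\z$ at time $t$. Then there are $\z_n\in\cZ$, with $0<\e_n:=\|\z_n-\z\|\to0$, whose hitting rules $R_n$ from $(t,m)$ satisfy
\begin{equation}\label{flat1}
\cE(t,m,\z_n)=o(\e_n),\qquad\z^{R_n}=\z_n+o(\e_n),\qquad J(R_n)\ge V(t,m)-o(\e_n^2).
\end{equation}
Moreover $\e_n^{-1}(p_n(0)-p(0))$ converges in $\dbH$, and $\e_n^{-1}\omega(u^{\z_n}-u^\z)(t,\cdot)$ converges in $H^1$.
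\end{lem}

\begin{proof}
Since \eqref{stable} fails, there are sequences as in Proposition \ref{SD} for which the bracket is $o(\e_n)$. The paths $\z_n^\theta$ defined there satisfy $\cE(t,m,\z_n^\theta)=o(\e_n)$ for each $\theta$. Let $R_n^\theta$ be their hitting rules. By Lemma \ref{lagr}(i), $\z^{R_n^\theta}=\z_n^\theta+o(\e_n)$.

Fix an integer $l$, and let $\theta'=\theta+1/l\le1$. Then $\rho(R_n^\theta,R_n^{\theta'})\le C\e_n/l$ by Proposition \ref{basic}(iii). The rule $R_n^{\theta'}$ maximizes $\cU(\cdot,\z_n^{\theta'})$. So \eqref{expand}, used with the path $\z_n^{\theta'}$, gives
\[
J(R_n^{\theta'})-J(R_n^\theta)\ge-C\e_n^2/l^2-o(\e_n^2).
\]
Sum over $\theta=0,1/l,\dots,1-1/l$. Since $R^0_n$ is optimal, $J(R_n^1)\ge V(t,m)-C\e_n^2/l-o(\e_n^2)$ for every $l$. So the paths $\z_n^1$ satisfy \eqref{flat1}. The last claim holds along a subsequence, by Proposition \ref{SD}(ii) and (iii).
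\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step1 \emph{openness and} (i). Let $(t,m)\in\cO$. For $(t',m')$ nearby, all elements of $\cZ^*(t',m')$ are near $\z(t,m)$, and they are zeros of $\cE(t',m',\cdot)$, by Proposition \ref{opt}. By \eqref{stable} there is only one, and $(t',m')\in\cO$. So $\cO$ is open for $\cW_1$, hence for $\cW_2$, and $\z(\cdot,\cdot)$ is continuous on it. By \eqref{stable} and \eqref{Tlip}, locally,
\begin{equation}\label{zlip}
\|\z(t',m')-\z(t',m'')\|\le CC_0\,\cW_1(m',m'').
\end{equation}
Now (i) follows from \eqref{grad} and Propositions \ref{basic} and \ref{bdry}.

By \eqref{diff}, \eqref{diff2} and \eqref{T}, any two paths in $\cZ_0$ satisfy
\[
\|\hat z'-\hat z\|\le C\sqrt{T-t}\,\|\z'-\z\|,\qquad\|\hat p'-\hat p\|\le C\|z'-z\|+C\sqrt{T-t}\,\|\z'-\z\| .
\]
So for $t$ close to $T$, \eqref{stable} holds for all measures and all paths with one constant. This gives $T_0$.

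\step2 \emph{a dense set of points with a quadratic upper bound.} Fix $t<T$. Let $(m_j)_{j\ge0}$ be a sequence of measures with bounded, compactly supported densities which is dense in $\cP_2(\bS)$ for $\cW_2$. Any such measure can be taken as $m_0$. Put $\nu_j:=m_j-m_0$ and
\[
m(\theta):=m_0+\sum_{j\ge1}\theta_j\nu_j,\qquad\theta_j\in(0,c_j).
\]
If the $c_j$ are small enough, all the $m(\theta)$ are probability measures, arbitrarily close to $m_0$ for $\cW_2$, with densities bounded by a multiple of $\omega^2$. By \eqref{subgrad}, $V(t,m(\theta))$ is semiconvex in each $\theta_j$. It therefore has a second order expansion in $\theta_j$ at almost every point. Apply Fubini's theorem to the product of the uniform laws. We find $m=m(\theta)$ and numbers $L_j,C_j$ such that, for every $j\ge1$,
\begin{equation}\label{upper}
V(t,m+\gamma\nu_j)\le V(t,m)+L_j\gamma+C_j\gamma^2\qquad\text{for $|\gamma|$ small.}
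\end{equation}
To prove density, it suffices to show that $(t,m)\in\cO$. We shall use the following observation.
\begin{quote}
$(*)$ Let $\dot p\in\dbH$ and let $\dot u$ be Lipschitz. If $\la\dot p,\phi(x)\ra+i\,\dot u(x)$ has zero integral against every $\nu_j$, then $\dot p=0$ and $\dot u=0$.
\end{quote}
Indeed, this function is then constant on $\bS$. So $\dot u=0$, and $\dot p=0$ by the last condition in Assumption \ref{A1}.

\step3 \emph{uniqueness at $(t,m)$.} By \eqref{subgrad} and \eqref{upper}, every $\z\in\cZ^*(t,m)$ satisfies $\int U^\z(t,\cdot)d\nu_j=L_j$ for all $j$. By $(*)$, all these paths have the same $p_0$ and the same $u^\z(t,\cdot)$. By Theorem \ref{UC}, $\cZ^*(t,m)=\{\z\}$.

\step4 \emph{stability at $(t,m)$.} Suppose that $(t,m)\notin\cO$, and take $\z_n,\e_n,R_n$ from Lemma \ref{flat}. Fix $j$ and $\gamma\in\R$. Let $R_n'$ be the hitting rule of $\z_n$ from $(t,m+\gamma\e_n\nu_j)$. Constants may now depend on $j$. By Proposition \ref{basic}(iii), the two rules can be coupled so that $\rho(R_n,R_n')\le C|\gamma|\e_n$. Then \eqref{expand} and \eqref{flat1} give
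\[
V(t,m+\gamma\e_n\nu_j)\ge J(R_n')\ge V(t,m)+\gamma\e_n\int U^{\z_n}(t,\cdot)d\nu_j-C\gamma^2\e_n^2-o(\e_n^2).
\]
Comparing with \eqref{upper},
\[
\limsup_n\ \gamma\,\e_n^{-1}\int(U^{\z_n}-U^\z)(t,\cdot)\,d\nu_j\le C\gamma^2 .
\]
Let $\gamma\to0$ from both sides. We find that the limits $\dot p$ of $\e_n^{-1}(p_n(0)-p(0))$ and $\dot u$ of $\e_n^{-1}(u^{\z_n}-u^\z)(t,\cdot)$ satisfy the hypothesis of $(*)$. So they vanish. Theorem \ref{UC} then gives $\|\z_n-\z\|=o(\e_n)$, a contradiction. Hence $\cO$ is dense.

\step5 \emph{proof of} (iii). Let $(t,m)\in\cO$ and $\z=\z(t,m)$. By Proposition \ref{opt}(i), the only optimal rule is $R^*:=R^\z$. Consider
\[
\Theta:=\{(t,m'):m'\in C_V(t,m)\}\cup\{(s,m^*_s):t\le s<T\},
\]
and let $(t_1,m_1)\in\Theta$. A rule $R$ from $(t_1,m_1)$ extends to a rule $\tilde R$ from $(t,m)$. For the first kind of point we stop some particles at once, and for the second we follow $R^*$ up to time $t_1$. In both cases
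\[
V(t,m)-J(\tilde R)=V(t_1,m_1)-J(R),\qquad\z^{\tilde R}=\z^R\ \text{ on }[t_1,T].
\]
Hence $\cZ^*(t_1,m_1)=\{\z_1\}$, where $\z_1:=\z(\cdot\vee t_1)$.

We claim that $(t_1,m_1)\in\cO$ whenever $m_1$ does not charge the free boundary. Otherwise, Lemma \ref{flat} gives hitting rules $R_n$ from $(t_1,m_1)$ with
\[
V(t,m)-J(\tilde R_n)=o(\e_n^2),\qquad\|\z^{\tilde R_n}-\z\|\ge\|\z^{R_n}-\z_1\|=(1+o(1))\e_n .
\]
Also $\rho(\tilde R_n,R^*)\le C\e_n$, so $\z^{\tilde R_n}\to\z$. Then \eqref{stable} and \eqref{growth} at $(t,m)$ give $\|\z^{\tilde R_n}-\z\|=o(\e_n)$, a contradiction.

The claim applies to $m^*_s$, whose surviving particles lie in $D^\z$. Finally $D_IV(s,m^*_s,\cdot)=u^\z(s,\cdot)$ by \eqref{grad}, which is \eqref{closed}.

\step6 \emph{proof of} (ii). Clearly $D_IV=u^\z\ge0$. Let $m'\in C_V(t,m)$. By Step 5 and Proposition \ref{opt}(iii), $V$ is differentiable at $(t,m')$, and \eqref{grad} holds there with the same $\z$. Since $p_0=p_t$, \eqref{VI} gives
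\[
(\dbL V+F)(t,m')=\int\big(\pa_tu^\z+\cL^\z u^\z+h^\z\big)(t,x)\,m'(dx,1)=\int_{\{u^\z(t,\cdot)=0\}}h^\z(t,x)\,m'(dx,1)\le0 .
\]
Here we took the Hessian on the free boundary from the stopping side. With the other choice the integrand vanishes on the boundary, by Proposition \ref{bdry}(ii). In both cases equality holds for $m'=m^*_t\in C_V(t,m)$.
\end{proof}

\subsection{Proof of Theorem \ref{rate}}

Let $\pi$ be any law of $(\xi,\iota,W,\tau)$ with a finite first moment and $\tau\ge t$. The equation $z_s=\int\phi(X^z_{s\wedge\tau})d\pi$ has a unique solution, so \eqref{V} defines $J(\pi)$. Let $m^\pi_s$ be the law of $(X_{s\wedge\tau},\1_{s<\tau})$, with $m^\pi_{t-}$ the initial law. The function $J$ is continuous for $\cW_1$. If $\pi^N$ is the empirical measure of $(x_j,i_j,W^j,\tau^j)_{j\le N}$, then $V^N=\sup\E[J(\pi^N)]$. In this proof, constants may depend on $(t,m)$ and on the sequence $\mathbf y^N$, and $N$ is large.

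\step1 \emph{lower bound.} An optimal rule from $(t,m^N)$ is a function of $(\xi,\iota,W)$. Let each particle apply it to $(x_j,i_j,W^j)$. Then $\pi^N$ is an average of independent Dirac masses, and $J(\E\pi^N)=V(t,m^N)$. Differentiating the equation for $z$ twice along a segment of laws gives
\[
|J(\pi+\nu)-J(\pi)-J'(\pi)\nu|\le C\Big(\int(1+|\xi|+\|W\|)\,d|\nu|\Big)^2,
\]
where $J'(\pi)$ is linear. Replace the $N$ Dirac masses by their expectations, one at a time. At each step the linear term has mean zero, by independence. The total error is at most $CN^{-2}\sum_j(1+|x_j|^2)\le C/N$.

\step2 \emph{It\^o's formula near the optimal flow.} The time $\tau^*$ has no atom in $(t,T)$, because $X_s$ has a density. So $s\mapsto m^*_s$ is continuous on $[t,T)$. The set $C_V(t,m)$ is compact, and none of its elements charges the free boundary. By Step 5 above, $\Theta\cap\{s\le T_0\vee t\}$ is a compact subset of $\cO$. Let $\cN\subset\cO$ be the union of $(T_0,T)\times\cP_2(\bS)$ and of a small open neighborhood of this compact set. Then \eqref{zlip} holds locally on $\cN$, with one constant.

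Let $v^N(s,\mathbf y):=V(s,m_{\mathbf y})$, where $m_{\mathbf y}$ is the empirical measure. Where $(s,m_{\mathbf y})\in\cN$, this function is $C^1$, and $\nabla_{x_j}v^N=\frac1N\nabla U^\z(s,x_j,i_j)$ with $\z=\z(s,m_{\mathbf y})$. Moving $x_j$ by $\e$ moves $\z$ by at most $C\e/N$. This has two consequences. First, $x_{j,1}-\beta^\z(s,\bar x_j)$ is locally strictly increasing in $x_{j,1}$, so it vanishes only on a null set. Second, $v^N$ is $C^{1,1}$ in the positions, and
\[
\Delta_{x_j}v^N=\tfrac1N\Delta U^\z(s,x_j,1)+O(N^{-2})\qquad\text{a.e., if }i_j=1 .
\]
By the computation in Step 6 above, for almost all positions of the surviving particles,
\[
\pa_sv^N+\sum_ji_j\big(b\cdot\nabla_{x_j}+\tfrac12\Delta_{x_j}\big)v^N+F(s,m_{\mathbf y})\le C/N .
\]
Take arbitrary stopping times $\tau^j$. Let $\theta\le T$ be the first time at which the flow of $\pi^N$, or its left limit, is outside $\cN$. Apply the It\^o--Krylov formula between successive stops. Stopping a particle never increases $V$, so
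\begin{equation}\label{ito}
J(\pi^N)\le V(t,m^N)+\mathcal M+C/N\qquad\text{on }\{\theta=T\}.
\end{equation}
Here $\mathcal M$ is the value at time $\theta$ of a continuous martingale starting from $0$, with quadratic variation at most $C/N$.

\step3 \emph{localization.} Let $\cR$ be the compact set of the laws of rules from $(t,m)$. We claim that there is $\gamma>0$ with the following property. If $\cW_1(\pi,\cR)\le\gamma$ and $J(\pi)\ge V(t,m)-3\gamma$, then the flow of $\pi$ and its left limits stay in $\cN$ before time $T$.

Otherwise there are laws $\pi_n$, converging to the law of the unique optimal rule, whose flows are outside $\cN$ at times $s_n\to s\le T_0\vee t$. If $s>t$, then $m^{\pi_n}_{s_n}$ and $m^{\pi_n}_{s_n-}$ converge to $m^*_s$. If $s=t$, their limit points $m'$ satisfy $m^*_t\preceq m'\preceq m$, so they lie in $C_V(t,m)$. Both cases contradict the openness of $\cN$.

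By compactness and the characterization \eqref{test}, we have $\cW_1(\pi^N,\cR)\le\gamma$ as soon as two conditions hold. The marginals of $\pi^N$ in $(\xi,\iota)$ and in $W$ must be close enough to $m$ and to the Wiener measure, and finitely many integrals $\int\Psi\,d\pi^N$ must be small enough. Conditionally on $\mathcal F_s$, each such integral is an average of $N$ independent, bounded, centered variables, so Hoeffding's inequality applies. The $\cW_1$-distance from the $W$-marginal to the Wiener measure tends to $0$ in mean. It is an $O(N^{-1/2})$-Lipschitz function of $(W^j)_j$ for the Cameron--Martin norm, so Gaussian concentration applies. Hence the event
\[
A:=\{\cW_1(\pi^N,\cR)\le\gamma,\ |\mathcal M|\le\gamma\}
\]
satisfies $\mathbb P(A^c)\le Ce^{-N/C}$, uniformly in the stopping times.

On $A\cap\{\theta<T\}$ we have $J(\pi^N)<V(t,m)-3\gamma\le V(t,m^N)+\mathcal M$. So the inequality \eqref{ito} holds on all of $A$. The variables $J(\pi^N)$ and $\mathcal M$ are bounded in $L^2$, and $\E\mathcal M=0$. Therefore $\E[J(\pi^N)]\le V(t,m^N)+C/N$. \qed

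\section{Examples}\label{S-ex}

\subsection{Data satisfying the monotonicity assumption}\label{S-ex1}

Suppose that $b$ does not depend on $x_1$ and that $\phi(x)=(x_1,\bar\phi(\bar x))$. The particles then interact through the mean of the first coordinate and through the law of the other coordinates. In this case $\ell$ does not depend on $x_1$, and Assumption \ref{A2} reduces to $\inf\pa_1f>0$. There is no restriction on the size or on the sign of the interaction in $b$, $f$ and $g$.

Suppose instead that $\phi$ is arbitrary, that $b$ does not depend on $z$, and that $\pa_1b_j=0$ for $j\ge2$. By \eqref{S}, $|p^R|\le K:=\sup|\nabla g|+T\sup|\nabla_zf|$. So Assumption \ref{A2} holds if $\inf\pa_1f>K\sup|\pa_1\ell|$. This can always be achieved by adding a large multiple of $x_1$ to $f$.

\subsection{A singular point}

Let $d=1$, $\phi(x)=x$, $b=1$, $f=x$, and $g(z)=\sqrt{\e^2+K^2z^2}$. Both assumptions hold. Let $m_y:=\frac12\delta_{(0,1)}+\frac12\delta_{(y,0)}$. Writing $g$ as a supremum of affine functions, we get
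\[
V(0,m_y)=\max_{|p|\le K}\Big[\frac{py}2+\chi(p)\Big],\qquad\chi(p):=\tfrac12\,v(p)+\e\sqrt{1-p^2/K^2},
\]
where $v(p):=\sup_\tau\E\int_0^\tau(p+s+W_s)ds$. The function $v$ is convex. By Proposition \ref{basic}(i), it vanishes on a left half-line and is positive elsewhere. So for $K$ large and then $\e$ small, $\chi$ is not concave on $(-K,K)$.

If the convex function $y\mapsto V(0,m_y)$ were differentiable, the maximizer would be continuous in $y$ and would take every value in $(-K,K)$. This would make $\chi$ concave. Hence $V$ is not differentiable everywhere, and $\cO\ne\bQ$.

\subsection{Dense singularities without strict monotonicity}

Let $d=1$, $T=2$ and $\phi(x)=x$. Let $\mathcal C\subset[1,2]$ be the middle thirds Cantor set. Let $c$ be its Cantor function, extended by $0$ on $[0,1]$. Choose $b=b(s)\ge0$ as a rapidly convergent sum of smooth bumps, one on each gap of $\mathcal C$. We require that $b>0$ exactly on $[1,2]\setminus\mathcal C$, and that $B(s):=\int_0^sb$ satisfies $B(2)\le\frac14$. Since $c$ is constant on each gap, $f:=-c\,b$ is smooth. Let $g$ be smooth and convex, with bounded derivatives and $g'(z)=z$ on $[0,1]$. Assumption \ref{A1} holds, and $\pa_1h=0$.

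\begin{prop}
For these data, the points where $V$ is not differentiable are dense in the open set where $t<1$, $a:=m(\R,1)>0$ and $y:=\int x\,dm\in(0,\frac12)$.
\end{prop}

\begin{proof}
By Jensen's inequality, deterministic times are optimal for the surviving particles. Thus
\[
V(t,m)=\max_{s\in[1,2]}\Big[a\int_1^sf\,dr+g\big(y+aB(s)\big)\Big].
\]
The derivative of the bracket in $s$ is $a\,b(s)\chi(s)$, where $\chi:=y+aB-c$. We have $\chi(1)>0>\chi(2)$, and $b>0$ on a dense open subset of $[1,2]$. So every maximizer $s^*$ satisfies $\chi(s^*)=0$. Since $\chi$ is strictly increasing on each gap, $s^*\in\mathcal C$.

Translating $m$ changes $y$ and leaves $a$ fixed. The function $V$ is convex in $y$, with subgradient $y+aB(s^*)$. Suppose that it is differentiable on an interval. Then $B(s^*)$ is continuous in $y$, with values in the totally disconnected set $B(\mathcal C)$. So $s^*$ is constant on the interval. This contradicts $y=c(s^*)-aB(s^*)$.
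\end{proof}

\appendix

\section{Proof of Proposition \ref{bdry}}\label{appA}

We use the interior gradient estimate and the Krylov--Safonov Harnack inequality, for equations with bounded drift and bounded right-hand side. We also use the following boundary estimate. It is obtained by flattening the boundary, which gives an equation in divergence form with H\"older principal coefficients and bounded lower order terms. See \cite{Li} for all three results.
\begin{quote}
(B) Let $\beta$ be Lipschitz, with $\nabla_{\bar x}\beta$ H\"older continuous. Let $w$ solve $\pm\pa_tw+\frac12\Delta w+b_0\cdot\nabla w+c_0w=\psi$ in $\{x_1>\beta\}$, with $b_0,c_0,\psi$ bounded, and let $w$ vanish continuously on $\{x_1=\beta\}$. Then $w$ is of parabolic class $C^{1+\alpha}$ up to the boundary for some $\alpha>0$. Its norm on a cylinder is controlled by $\sup|w|$ and $\sup|\psi|$ on the double cylinder, with the natural scaling.
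\end{quote}

The function $w=w^\z[\psi]$ solves $(\pa_t+\cL^\z)w=-\psi$ in $D$, and $|w|\le e\le C(\sd\wedge1)$. The boundary is $\frac12$-H\"older in time up to $T$. So a forward cylinder of radius $(\sd\wedge1)/C$, cut at time $T$ where $w=0$, lies in $D$. The interior gradient estimate gives $|\nabla w|\le C$.

From now on we work at times $t\le(T'+T)/2$, where $\beta$ is Lipschitz, and at scales $r\le r_0$, where $r_0$ is small depending on $T'$.

\step1 \emph{a barrier.} Since $\beta$ is semiconcave in $\bar x$, we have in $D$, in the sense of distributions,
\[
(\pa_t+\cL^\z)\sd\ge-C',\qquad(\pa_t+\cL^\z)\sd^2\ge1-C'\sd .
\]
Fix $(t_0,\bar x_0)$ and $\delta:=1/(8d)$, and put
\[
\Sigma:=\{0<\sd<\delta r,\ t>t_0,\ |\bar x-\bar x_0|^2+t-t_0<r^2\},\qquad\Xi:=\sd+\frac{\sd^2}r-\frac{2\delta}r\big(|\bar x-\bar x_0|^2+t-t_0\big).
\]
Then $(\pa_t+\cL^\z)\Xi\ge1/(2r)$ in $\Sigma$. We have $\Xi\le2\delta r$ on $\{\sd=\delta r\}$, and $\Xi\le0$ on the rest of the parabolic boundary.

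Suppose that $v\ge0$ and $(\pa_t+\cL^\z)v\le A$ in $\Sigma$, where $A\ge0$, and that $v\ge\theta\delta r$ on the face $\{\sd=\delta r\}$. We claim that
\begin{equation}\label{hopf}
v\ge\tfrac12(\theta-4Ar)\,\sd\qquad\text{on }\{t=t_0,\ \bar x=\bar x_0,\ \sd\le\delta r\}.
\end{equation}
If $\theta\ge4Ar$, the maximum principle gives $v\ge\theta\,\Xi/2$. Otherwise there is nothing to prove.

On $\{\sd\ge\delta r_0\}$ we have $e\ge1/C'$, since a cylinder of fixed size fits in $D$. Applying \eqref{hopf} to $e$, with $A=0$ and $r=r_0$, we get $e\ge(\sd\wedge1)/C'$. The lower bound on $\pa_1u$ follows.

\step2 \emph{oscillation of $w/e$.} Let $Q_r:=\{0<\sd<r,\ 0\le t-t_0<r^2,\ |\bar x-\bar x_0|<r\}$. Let $\mathrm{osc}(r)\le2$ be the oscillation of $w/e$ on $Q_r$. The functions
\[
w-\big(\inf_{Q_{4r}}w/e\big)e\qquad\text{and}\qquad\big(\sup_{Q_{4r}}w/e\big)e-w
\]
are nonnegative in $Q_{4r}$, and they solve equations with right-hand side bounded by $2$. Their sum is $\mathrm{osc}(4r)\,e$. So one of them, call it $v$, is at least $\mathrm{osc}(4r)\,r/C'$ at the point where $t=t_0+8r^2$, $\bar x=\bar x_0$ and $\sd=r$. A Harnack chain of bounded length gives
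\[
v\ge\mathrm{osc}(4r)\,r/C'-C'r^2\qquad\text{on }\{\delta r\le\sd\le r,\ 0\le t-t_0\le2r^2,\ |\bar x-\bar x_0|\le2r\}.
\]
Apply \eqref{hopf} above each point of the base of $Q_r$, and use $e\le C\sd$. We obtain $v/e\ge\mathrm{osc}(4r)/C'-C'r$ in $Q_r$. Therefore
\[
\mathrm{osc}(r)\le(1-1/C')\,\mathrm{osc}(4r)+C'r .
\]
By iteration, $w/e$ converges uniformly at the free boundary to a H\"older continuous trace.

\step3 \emph{proof of} (i) \emph{and} (ii). Differentiating \eqref{VI} in $D$ gives
\begin{equation}\label{uj}
\pa_ju=w^\z[\pa_jh^\z+\pa_jb^\z\cdot\nabla u].
\end{equation}
The level set $\{u=\gamma\}$ is a graph $x_1=\beta_\gamma$, with $\nabla_{\bar x}\beta_\gamma=-\nabla_{\bar x}u/\pa_1u$. We have $\beta_\gamma\to\beta$ uniformly as $\gamma\downarrow0$. Since $\pa_1u/e\ge1/C$, Step 2 shows that $\nabla_{\bar x}\beta$ is H\"older continuous. Now (B) and the interior estimates give the bounds of (i) on $\bar D$. The bound in time extends across the boundary, because $\beta$ is Lipschitz and $|w|\le C\sd$.

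By \eqref{uj} and (i), $\nabla^2u$ is continuous up to the boundary. There $\nabla u=0$, so $\nabla^2u$ is a multiple of $\nu\otimes\nu$. Since $\pa_tu=0$ there too, \eqref{VI} identifies the multiple as $-2h$. By Step 1, $\pa_{11}u\ge1/C'$ at the boundary. Hence $h\le-1/C'$ at the boundary, and also outside $D$ because $\pa_1h>0$.

\step4 \emph{proof of} (iii). The Gaussian upper bound for diffusions with bounded drift gives the bound $C\omega^2$. The density $\mathsf m$ of the process killed on leaving $D$ obeys the same bound. It solves the forward equation in $D$ and vanishes on the free boundary. By (B) at the scale $r_0\wedge\frac14\sqrt{s-t}$, we have $|\nabla\mathsf m|\le C'(s-t)^{-1/2}\omega^2$ on the free boundary at time $s$. By Green's formula, the law of $(\sigma,\bar X_\sigma)$ has density $\frac12(1+|\nabla_{\bar x}\beta|^2)\,\pa_1\mathsf m$. \qed

\section{Proof of Proposition \ref{SD}}\label{appB}

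Write $\eta_n=(\eta^z_n,\eta^p_n):=(\z_n'-\z_n)/\e_n$. We pass to subsequences freely. Weak convergence of bounded functions means weak$^*$ convergence in $L^\infty$. Derivatives at the free boundary are taken from inside the domain.

\step1 \emph{continuity.} Let $\tilde\z_n\to\z$ in $\cZ$, and let $\psi_n\to\psi$ weakly. Then $w^{\tilde\z_n}[\psi_n]\to w^\z[\psi]$ locally uniformly. Moreover, the gradients converge along any sequence of points of $\overline{D^{\tilde\z_n}}$ whose limit has time coordinate less than $T$. Indeed, Proposition \ref{bdry}(i) gives compactness, and every limit is a bounded solution of the Dirichlet problem which characterizes $w^\z[\psi]$.

\step2 \emph{variation of $u$ and $\beta$.} Consider the segment $\tilde\z_n^\lambda:=\z_n+\lambda\e_n\eta_n$, $\lambda\in[0,1]$. The value $u^{\tilde\z_n^\lambda}(s,x)$ is semiconvex in $\lambda$. Freezing the optimal time gives a subgradient, which is continuous in $\lambda$ by Proposition \ref{basic}(iii). So this value is $C^1$ in $\lambda$, and
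\[
\pa_\lambda u^{\tilde\z_n^\lambda}=\e_nw_n^\lambda,\qquad w_n^\lambda:=w^{\tilde\z_n^\lambda}\big[\la k^{\tilde\z_n^\lambda},\eta^z_n\ra+\la\ell^{\tilde\z_n^\lambda},\eta^p_n\ra\big].
\]
Let $\dot h$ be a weak limit of $\la k^\z,\eta_n^z\ra+\la\ell^\z,\eta_n^p\ra$, and let $\dot u:=w^\z[\dot h]$. By Step 1, $\e_n^{-1}(u^{\z_n'}-u^{\z_n})$ and its gradient converge boundedly to $\dot u$ and $\nabla\dot u$, at every point off the free boundary of $\z$. Applied to the pair $(\z,\z_n^1)$, this proves (ii).

As $\lambda$ varies, the level set $\{u=\gamma\}$ moves in the direction $x_1$ with velocity $-\e_nw_n^\lambda/\pa_1u$. This velocity is bounded by $C\e_n$. Let $\gamma\downarrow0$, and recall that $\pa_{11}u\ge1/C'$ at the boundary. We get
\[
\frac{\beta^{\z_n'}-\beta^{\z_n}}{\e_n}=-\int_0^1\frac{\pa_1w_n^\lambda}{\pa_{11}u^{\tilde\z_n^\lambda}}\bigg|_{x_1=\beta^{\tilde\z_n^\lambda}}d\lambda\ \longrightarrow\ \dot\beta:=-\frac{\pa_1\dot u}{\pa_{11}u^\z}\bigg|_{x_1=\beta^\z}.
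\]
By Step 1 and \eqref{uj}, the convergence is locally uniform before time $T$.

\step3 \emph{variation of $w$.} Let $\psi_n,\psi_n'$ be scalar functions. Assume that $\psi_n$, $(\psi_n'-\psi_n)/\e_n$ and $(b^{\z_n'}-b^{\z_n})/\e_n$ are bounded, and that they converge weakly to $\psi$, $\dot\psi$ and $\dot b$. Put $w_n:=w^{\z_n}[\psi_n]$, $w_n':=w^{\z_n'}[\psi_n']$ and $w:=w^\z[\psi]$. By \eqref{diff} and \eqref{diff2}, $(w_n'-w_n)/\e_n$ is bounded. We claim that, if $x_n\to x$ and $(t,x)\in D^\z$, then
\begin{equation}\label{hadamard}
\frac{w_n'-w_n}{\e_n}(t_n,x_n)\longrightarrow w^\z[\dot\psi+\dot b\cdot\nabla w](t,x)-\E\big[\1_{\tau^\z<T}\,(\dot\beta\,\pa_1w)(\tau^\z,X_{\tau^\z})\big].
\end{equation}
If $x_1<\beta^\z(t,\bar x)$, the left side vanishes for large $n$.

Use \eqref{diff} for $(\z_n,\z_n')$, and call $\sigma_n$ the exit time. The argument of Proposition \ref{basic}(iii) shows that $\E[\tau^{\z_n}-\sigma_n]\le C\e_n$, and that the exit time and exit point converge in probability to $(\tau^\z,X_{\tau^\z})$. So the time integral, divided by $\e_n$, converges to the first term of \eqref{hadamard}, by Step 1.

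If $\sigma_n<T$, the exit point has first coordinate $\beta^{\z_n}\vee\beta^{\z_n'}$, and one of $w_n,w_n'$ vanishes there. By the mean value theorem, $w_n'-w_n$ equals $\beta^{\z_n}-\beta^{\z_n'}$ times a value of $\pa_1w_n$ or $\pa_1w'_n$ at a point between the two boundaries. On $\{\tau^\z<T\}$ we pass to the limit by Steps 1 and 2. On $\{\tau^\z=T\}$ the boundary term is $o(\e_n)$, by \eqref{diff2}. Dominated convergence proves \eqref{hadamard}.

Since $m$ does not charge the free boundary, the integral of $(w_n'-w_n)(t_n,\cdot)/\e_n$ against $m_n(\cdot,1)$ converges. Its limit is the integral, over $D^\z$ at time $t$, of the right side of \eqref{hadamard} against $m(\cdot,1)$.

\step4 \emph{proof of} (i). We may replace $\cE$ by $\cT$ in the statement. It suffices to evaluate both sides at arbitrary times $s_n$, and to pair each component with arbitrary vectors $v_n\in\dbH$ of norm at most $1$. The term $\nabla g$ in \eqref{T} is handled by Taylor's formula. For the other terms, apply Step 3 with
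\[
\psi_n=\1_{[0,s_n]}\la\ell^{\z_n},v_n\ra\qquad\text{or}\qquad\psi_n=\1_{[s_n,T]}\la k^{\z_n},v_n\ra,
\]
and with $\psi_n'$ defined in the same way from $\z'_n$. Then $\psi$ is the weak limit of the same expression with $\z$ in place of $\z_n$, and $\dot b$ is the weak limit of $\pa_zb\,\eta^z_n$. By Step 2, $\dot\psi$ is the weak limit of
\begin{equation}\label{psidot}
\1_{[0,s_n]}\la\pa_z\ell\,\eta_n^z,v_n\ra\qquad\text{or}\qquad\1_{[s_n,T]}\big\la\pa_zk\,\eta^z_n+(\pa_z\ell)^*\eta_n^p+(\pa_zb)^*\nabla\dot u,\ v_n\big\ra,
\end{equation}
where all coefficients are evaluated along $\z$.

These limits depend only on $\z$ and on $(\eta_n,s_n,v_n)$. If $\eta_n$ is multiplied by $\theta$, then $\psi$ is unchanged, while $\dot h,\dot u,\dot\beta,\dot b$ and $\dot\psi$ are multiplied by $\theta$. Steps 2 and 3 apply equally to $(t,m,\z,\z_n^\theta)$ in place of $(t_n,m_n,\z_n,\z_n')$. They give $\theta$ times the same limit. This proves (i).

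\step5 \emph{proof of} (iii). A bounded sequence in $\dbH$ is relatively compact if its scalar product with every weakly null sequence tends to $0$. So take $s_n=s$, and let $v_n\to0$ weakly. Then $\psi=0$. By hypothesis,
\[
\eta_n=\e_n^{-1}\big[\cT(t_n,m_n,\z_n')-\cT(t_n,m_n,\z_n)\big]+o(1).
\]
At each point, the operator $\pa_z\ell=\nabla\phi\;\pa_zb$ has rank at most $d$. So $\dot\psi=0$ in the first case of \eqref{psidot}, and \eqref{hadamard} gives $\la\eta_n^z(s),v_n\ra\to0$. Thus $\eta_n^z(s)$ is relatively compact for every $s$.

In the second case of \eqref{psidot}, each of the three vectors is now relatively compact at each point, and so is $\nabla^2g(z_T)\eta_n^z(T)$. Again $\dot\psi=0$, and $\la\eta_n^p(s),v_n\ra\to0$. \qed

\begin{thebibliography}{99}\small

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli. A theorem of real analysis and its application to free boundary problems. \emph{Comm. Pure Appl. Math.} 38, 1985.

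\bibitem{BE} P. Bank and N. El Karoui. A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Ann. Probab.} 32, 2004.

\bibitem{BEH} E. Bayraktar, I. Ekren and X. He. Mean-field optimal stopping with endogenous quantile cutoffs. arXiv:2609.03277, 2026.

\bibitem{BL} A. Bensoussan and J.-L. Lions. \emph{Applications of Variational Inequalities in Stochastic Control}. North-Holland, 1982.

\bibitem{Ber} C. Bertucci. Optimal stopping in mean field games, an obstacle problem approach. \emph{J. Math. Pures Appl.} 120, 2018.

\bibitem{BDT} G. Bouveret, R. Dumitrescu and P. Tankov. Mean-field games of optimal stopping: a relaxed solution approach. \emph{SIAM J. Control Optim.} 58, 2020.

\bibitem{BC} A. Briani and P. Cardaliaguet. Stable solutions in potential mean field game systems. \emph{NoDEA} 25, 2018.

\bibitem{CJMS} P. Cardaliaguet, J. Jackson, N. Mimikos-Stamatopoulos and P. E. Souganidis. Sharp convergence rates for mean field control in the region of strong regularity. arXiv:2312.11373, 2023.

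\bibitem{CJS} P. Cardaliaguet, J. Jackson and P. E. Souganidis. Mean field control with stopping. arXiv:2603.21204, 2026.

\bibitem{CS} P. Cardaliaguet and P. E. Souganidis. Regularity of the value function and quantitative propagation of chaos for mean field control problems. \emph{NoDEA} 30, 2023. arXiv:2204.01314.

\bibitem{CP} A. Cosso and L. Perelli. Mean field optimal stopping with uncontrolled state. arXiv:2503.04269, 2025.

\bibitem{DS} T. De Angelis and G. Stabile. On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.} 57, 2019.

\bibitem{He} X. He. On the limit theory of mean field optimal stopping with non-Markov dynamics and common noise. arXiv:2310.00407, 2023.

\bibitem{Kr} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Kr83} N. V. Krylov. Boundedly inhomogeneous elliptic and parabolic equations in a domain. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47, 1983.

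\bibitem{Li} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LM} J.-L. Lions and B. Malgrange. Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques. \emph{Math. Scand.} 8, 1960.

\bibitem{TTZ1} M. Talbi, N. Touzi and J. Zhang. Dynamic programming equation for the mean field optimal stopping problem. \emph{SIAM J. Control Optim.} 61, 2023. arXiv:2103.05736.

\bibitem{TTZ2} M. Talbi, N. Touzi and J. Zhang. Viscosity solutions for obstacle problems on Wasserstein space. \emph{SIAM J. Control Optim.} 61, 2023. arXiv:2203.17162.

\bibitem{TTZ3} M. Talbi, N. Touzi and J. Zhang. From finite population optimal stopping to mean field optimal stopping. \emph{Ann. Appl. Probab.} 34, 2024.

\end{thebibliography}
\end{document}
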